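\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\eop}{\bigstar}
\newcommand{\card}[1]{{\vert #1 \vert}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\dcl}{{\rm dcl}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\bel}{\vartriangleleft}
\newcommand{\beleq}{\trianglelefteq}
\newcommand{\FF}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\MM}{{\mathfrak M}}

{\theorembodyfont{\rmfamily}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
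\newtheorem{CLemma}[Theorem]{Construction Lemma}
\newtheorem{PLemma}[Theorem]{Preservation Lemma}}

\newenvironment{Proof}{\noindent{\bf Proof.}}{\par\bigskip}
\newenvironment{ProofC}{\noindent{\bf Proof of the Claim.}}{\par\bigskip}
\newenvironment{ProofL}{\noindent{\bf Proof of the Lemma.}}{\par\bigskip}

\title{On the existence of universal models for all first order theories
when $GCH$ fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a regular uncountable cardinal. We prove it consistent that
$2^\mu=\mu^{++}$ and every complete first order theory of size $<\mu$ has a
universal model of size $\mu^+$. So at $\mu^+$ no property of such a theory
makes the failure of $GCH$ preclude a universal model. In particular, the
existence of universal models for all countable theories in all uncountable
cardinals, which is known to imply $CH$, does not imply $GCH$.
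\end{abstract}

\section{Introduction}

A complete theory $T$ has a universal model in every $\lambda>\card{T}$ such
that $2^{<\lambda}=\lambda$, see \cite{ChKe}. Much work has gone into finding
properties of $T$ which give a converse. Kojman and Shelah \cite{KjSh409}
showed that a theory with the strict order property has no universal model in a
regular $\lambda$ if
\begin{equation*}
\nu^+<\lambda<2^\nu\quad\mbox{for some }\nu.\tag{$\ast$}
\end{equation*}
Shelah obtained results of the same kind for $SOP_4$ in \cite{Sh500} and for
the olive property in \cite{Sh1029}. D\v zamonja and Shelah \cite{DjSh710} did
so for the oak property, under assumptions stronger than $(\ast)$. The regular
cardinals $\lambda<2^{<\lambda}$ which escape $(\ast)$ have the form $\mu^+$
with $2^{<\mu}\le\mu^+<2^\mu$. One would like to know whether a sufficiently
complicated theory is denied a universal model there as well.

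For $\mu=\aleph_0$ it is. A universal linear order of size
$\aleph_1<2^{\aleph_0}$ is consistent by \cite{Sh100}, but \S1 of
\cite{KjSh409} gives an $\aleph_0$-categorical theory which has a universal
model in $\aleph_1$ only if $CH$ holds. For uncountable $\mu$, the consistency
results in the literature concern theories of low complexity. There can be a
universal graph (Shelah \cite{Sh175a}), and a universal member in suitable
amalgamation classes (Mekler \cite{Me}). There can be $\mu^{++}<2^\mu$ jointly
universal models for simple theories, for $T^\ast_{\rm feq}$ and for triangle
free graphs (\cite{Sh457}, \cite{Sh500}, \cite{DjSh614}). In \cite{Sh1029}
Shelah asks whether there is a theory whose universality spectrum above the
continuum is $\{\lambda:\,\lambda=2^{<\lambda}\}$ (Question 0.2(2)). He also
asks whether linear orders, or some theory with $SOP_4$ or the olive property,
can have a universal model in a $\lambda$ with
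$2^{\aleph_0}<\lambda<2^{<\lambda}$ (Question 0.3).

We show that, for any regular uncountable $\mu$, it is consistent that
\begin{quote}
$2^\mu=\mu^{++}$ and {\em every} complete theory of size $<\mu$ has a universal
model of size $\mu^+$.
\end{quote}
This is Theorem \ref{main}. No large cardinals are used. So the answer to
Question 0.3 is positive, for all countable theories at once, and $ZFC$ cannot
provide a theory as in Question 0.2(2). For example, together with $CH$ and
$2^{\aleph_1}=\aleph_3$ there can be a universal linear order, group, Boolean
algebra and model of true arithmetic, each of size $\aleph_2$. The theorem
becomes false if we allow $\card{T}=\mu$ or $\mu=\aleph_0$, see Remark
\ref{sharp}.

The proof uses nothing about a theory except that its models can be amalgamated
along a tree. We add a generic tree of size $\mu^+$ whose chains carry complete
types, and we embed every structure of size $\mu^+$ as a chain. There are
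$\mu^{++}$ structures to embed, so their chains have to overlap, and each
structure finds foreign points below its own. It interprets these points as
elements of an iterated ultrapower of its own small part which has already been
embedded. By \L o\'s's theorem, this settles their type over the whole
structure. The work lies in preserving $\mu^+$.

Several ingredients come from elsewhere. The plan of adding a generic target
and then embedding all structures into it, with the image of an element placed
above the information needed to decide its type, follows Shelah's work on
graphs \cite{Sh175a}. The marks in our conditions approximate clubs as in
Baumgartner \cite{Ba}. They serve as side conditions attached to sets of
coordinates, as in Mitchell \cite{Mi} and Asper\'o and Mota \cite{AsMo}, and
the property which we prove is Mitchell's strong properness. The closest
construction we know is that of Ben-Neria, Kivim\"aki, Magidor and
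V\"a\"an\"anen \cite{BKMV}, who embed wide Aronszajn trees into a generic one by
a strongly proper iteration.

The rest of this section contains the background material.

\begin{Convention}
Unless we say otherwise, theories are complete, first order and have infinite
models, and embeddings are elementary. Throughout, $\mu=\mu^{<\mu}$ is
uncountable and $\lambda=\mu^+$. {\em Small} means of size $<\mu$. In forcing,
$p\le q$ means that $p$ is the stronger condition.
\end{Convention}

\begin{Definition}
(1) The language $\LL$ consists of $<$ and an $(n+1)$-place relation symbol
$R_n$ for each $n<\omega$. An $\LL$-structure is {\em standard} if its universe
is $\lambda$ and $<$ is the usual order.

\noindent (2) Let $M$ be standard and $X\subseteq\lambda$. The {\em diagram} of
$X$ is the set of sentences with parameters in $X$ which hold in $M$. We let
\[
\cl(X)=\{a\in\dcl(X):\,a\le x\mbox{ for some }x\in X\},
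\]
and call $X$ {\em closed} if $\cl(X)=X$.
\end{Definition}

\begin{Note}
As $<$ is a well order, $\dcl(X)\prec M$. The set $X$ is closed iff it is an
initial segment of $\dcl(X)$. The set $\cl(X)$ is closed, and it is small if
$X$ is. Initial segments of closed sets are closed, and $\cl$ commutes with
increasing unions.
\end{Note}

\begin{Notation}
For $i<\mu$ fix a regular ultrafilter $D_i$ on $\card{i}+\aleph_0$. Given a
structure $M$, let $M^0=M$, let $M^{i+1}$ be the ultrapower of $M^i$ by $D_i$,
take direct limits at limit stages, and let $M^\ast=M^\mu\succ M$. For standard
$M$ the ordered universe $\lambda^\ast$ of $M^\ast$ does not depend on $M$. For
$X\subseteq\lambda$ we regard $X^\ast$ as a subset of $\lambda^\ast$. A forcing
which adds no small sequences does not change these sets.
\end{Notation}

\begin{Fact}\label{ultra}
Let $M$ be standard and $X\subseteq Y\subseteq\lambda$.
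\begin{description}
\item{(1)} $X^\ast\subseteq Y^\ast$ and $X^\ast\cap\lambda=X$. If $X$ is small
then $\card{X^\ast}\le\mu$.
\item{(2)} The type in $M^\ast$ of a tuple from $X^\ast$ depends only on the
diagram of $X$.
\item{(3)} If $X$ is an initial segment of $Y$, then $X^\ast$ is an initial
segment of $Y^\ast$. If $z\in X^\ast$ and $a<\lambda$, then $z<a$ implies
$z\in(X\cap a)^\ast$, and $z\ge a$ implies $z\ge\min(X\setminus a)$.
\item{(4)} If $X\prec M$, then $X^\ast\prec M^\ast$ and $X^\ast$ is
$\mu$-saturated.
\end{description}
\end{Fact}

These follow from \L o\'s's theorem and $\mu^{<\mu}=\mu$. For the saturation,
recall that the ultrapower of a structure by $D_i$ realizes each type over that
structure which has at most $\card{i}+\aleph_0$ formulas.

The coordinates of the forcing will be organised by a neat simplified
$(\lambda,1)$-morass. Such a morass exists in $L$, and one can be added to any
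model of $GCH$ without changing cofinalities or $GCH$. We need only the
following properties.

\begin{Fact}\label{morass} (Velleman, \cite{Ve})
A neat simplified $(\lambda,1)$-morass gives ordinals $\theta_\alpha<\lambda$
for $\alpha<\lambda$, together with $\theta_\lambda=\lambda^+$, and sets
$\FF_{\alpha\beta}$ of increasing maps from $\theta_\alpha$ to $\theta_\beta$
for $\alpha<\beta\le\lambda$, such that
\begin{description}
\item{(M1)} $\card{\FF_{\alpha\beta}}<\lambda$ if $\beta<\lambda$,
\item{(M2)} $\FF_{\alpha\gamma}=\{k\circ l:\,k\in\FF_{\beta\gamma},\,
l\in\FF_{\alpha\beta}\}$ for $\alpha<\beta<\gamma$,
\item{(M3)} if $\delta\le\lambda$ is a limit and $k_j\in\FF_{\alpha_j\delta}$
for $j<2$, there are $\gamma<\delta$, $k\in\FF_{\gamma\delta}$ and
$l_j\in\FF_{\alpha_j\gamma}$ with $k_j=k\circ l_j$,
\item{(M4)} $\theta_\beta=\bigcup\{\Rang(k):\,k\in\FF_{\alpha\beta}\}$ for
$\alpha<\beta$,
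\item{(M5)} if $k,k'\in\FF_{\alpha\beta}$ and $k(\xi)=k'(\xi')$, then
$\xi=\xi'$ and $k\rest\xi=k'\rest\xi$.
\end{description}
\end{Fact}

\section{A generic tree of types}

From now on we assume $GCH$ and fix a morass as in Fact \ref{morass}, as well
as a large regular $\chi$. We call $\MM\prec H(\chi)$ {\em suitable} if it has
size $\mu$, includes $\mu$, is closed under small sequences, and contains the
morass and $\langle D_i:\,i<\mu\rangle$. Its {\em height} is $\MM\cap\lambda$,
which is an ordinal of cofinality $\mu$.

\begin{Notation}
For $t<\lambda^+$ and $\gamma<\lambda$, take $k\in\FF_{\gamma\lambda}$ and
$\xi$ with $k(\xi)=t$. Let $h_t(\gamma)=\xi$ and $I(t,\gamma)=\Rang(k)\cap t$.
These are well defined by (M4) and (M5).
\end{Notation}

\begin{Claim}\label{index}
\begin{description}
\item{(1)} The sets $I(t,\gamma)$ for $\gamma<\lambda$ have size $\le\mu$ and
form an increasing continuous sequence with union $t$.
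\item{(2)} If $s\in I(t,\gamma)$ then $I(s,\gamma)=I(t,\gamma)\cap s$. So
every initial segment of $I(t,\gamma)$ has the form $I(u,\gamma)$, and
$s\mapsto h_s(\gamma)$ is one-to-one on $I(t,\gamma)$.
\item{(3)} For each $\beta<\lambda$ there are at most $\mu$ functions
$h_t\rest(\beta+1)$.
\item{(4)} Let $\MM$ be suitable of height $\delta$, with $t\in\MM$.
\underline{Then} $\MM\cap t=I(t,\delta)$, and every set
$I(u,\varepsilon)\subseteq I(t,\delta)$ with $\varepsilon<\delta$ belongs to
$\MM$.
\end{description}
\end{Claim}

\begin{ProofC}
(1) Monotonicity follows from (M2). If $\delta\le\lambda$ is a limit, then by
(M4) and (M3) any two elements of $\theta_\delta$ are in the range of a single
map from some $\FF_{\gamma\delta}$. This gives the continuity and the union.

(2) Use the same $k$ for $s$ as for $t$.

(3) If $\gamma<\beta$, $l\in\FF_{\gamma\beta}$ and $l(\zeta)=h_t(\beta)$, then
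$h_t(\gamma)=\zeta$. So $h_t(\beta)$ determines $h_t\rest\beta$.

(4) The first statement follows from (1). For the second, write $t=k(\xi)$ and
$u=k'(l(\zeta))$, where $k,k'\in\FF_{\delta\lambda}$ and
$l\in\FF_{\varepsilon\delta}$. The set $I(u,\varepsilon)=(k'\circ l)[\zeta]$ is
included in $\Rang(k)$, so by (M5) it equals $(k\circ l)[\zeta]$. By (M4) and
(M3) we have $l=m\circ l'$ for some $\gamma<\delta$,
$l'\in\FF_{\varepsilon\gamma}$ and $m\in\FF_{\gamma\delta}$ with
$\xi\in\Rang(m)$. Now $(k\circ m)\rest h_t(\gamma)$ is the increasing
enumeration of $I(t,\gamma)$, and $I(u,\varepsilon)$ is the image of
$l'[\zeta]$ under it. All of $t,\gamma,l',\zeta$ are in $\MM$, by (M1).
$\eop_{\ref{index}}$
\end{ProofC}

\begin{Definition}\label{tree}
(1) A {\em point} is a triple $y=(\tau,c,i)$, where $\tau=h_t\rest(\beta+1)$
for some $t<\lambda^+$ and $\beta<\lambda$, while $c\le\beta+1$ and $i<\mu$. We
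write $\tau(y)=\tau$, and call $\ell(y)=\beta$ the {\em level} and $c(y)=c$ the
{\em cap} of $y$. It is a {\em $t$-point} if $\tau(y)\subseteq h_t$.

\noindent (2) A {\em tree of types} is a set $N$ of points with a strict
partial order $\bel$ and an assignment of types, such that
\begin{description}
\item{(i)} the predecessors of each point form a chain, not necessarily well
ordered,
\item{(ii)} if $y\bel y'$ then $\ell(y)<c(y')$ and $\tau(y)\subseteq\tau(y')$,
\item{(iii)} each finite chain $y_0\bel\ldots\bel y_n$ is assigned a complete
$\LL$-type in $x_0,\ldots,x_n$, which says that $<$ is a linear order and
$x_0<\ldots<x_n$, and the type of a subchain is the corresponding restriction.
\end{description}
We say that $N'$ {\em extends} $N$ if it includes the points, the order and the
assignment of $N$. Points incomparable in $N$ may be comparable in $N'$.

\noindent (3) Every point of $N$ has a complete $\LL$-theory, and comparable
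points have the same one. A {\em realization} of $N$ sends each point into the
monster model of its theory so that all finite chains realize their types.
\end{Definition}

\begin{Note}
There are $\mu$ points on each level. If $y\beleq y'$, then
$\ell(y)\le\ell(y')$ and $c(y)\le c(y')$. The relation between $y$ and $y'$
demanded in (ii) is transitive, and for two $t$-points its second half follows
from the first.
\end{Note}

\begin{Claim}\label{glue}
(1) A realization of a downward closed subset of a tree of types $N$ extends to
a realization of $N$.

\noindent (2) Suppose that $N_0,N_1$ are trees of types, $W=N_0\cap N_1$ is
downward closed in $N_1$, and $N_0$ extends $N_1\rest W$. \underline{Then} some
tree of types on $N_0\cup N_1$ extends both.
\end{Claim}

\begin{ProofC}
(1) By Zorn's lemma take a maximal extension whose domain $W$ is downward
closed. Suppose $y\notin W$, and let $C=\{z:\,z\beleq y\}$. The chain $C$ has a
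complete type, which we can realize over the given realization of $C\cap W$.
Every chain in $W\cup C$ lies in $W$ or in $C$, so this contradicts the
maximality.

(2) Keep the order of $N_0$. Let the predecessors of $y\in N_1\setminus W$ be
its $N_1$-predecessors, together with the $N_0$-predecessors of those among
them which lie in $W$. The ones in $N_0$ form the downward closure of a chain,
hence a chain, and they lie below the others. So we have a partial order
satisfying (i). It is the transitive closure of the two given orders, so it
satisfies (ii). Realize $N_0$, use (1) to extend the resulting realization of
$N_1\rest W$ to $N_1$, and assign to each finite chain the type of its image.
$\eop_{\ref{glue}}$
\end{ProofC}

By recursion we now define forcings $P_r$ for $r\le\lambda^+$, and for
$t<\lambda^+$ a $P_t$-name $\dot M_t$ for a standard structure and a set
$S_t\subseteq\lambda$. The names are supplied by bookkeeping, and until the
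proof of Theorem \ref{main} is concluded their choice is irrelevant.

\begin{Definition}\label{forcing}
(1) A {\em $t$-model} is a suitable model containing $t$,
$\langle P_s,\dot M_s:\,s\le t\rangle$ and $\langle S_s:\,s<t\rangle$. We let
$S_t$ be the set of heights of $t$-models, and
$S'_t=\{\delta\in S_t:\,\delta=\sup(S_t\cap\delta)\}$.

\noindent (2) A condition $p\in P_r$ consists of $N^p$ and
$\langle(E^p_t,A^p_t,g^p_t):\,t<r\rangle$. The members of $E^p_t$ are the {\em
marks} of $t$. We write $p\rest t$ for $N^p$ together with the coordinates
below $t$. We say that $p$ {\em guards} $(t,\gamma)$ if $\gamma\in S_t$ and
$\gamma\in E^p_s$ for all $s\in I(t,\gamma)$; this depends only on $p\rest t$.
The requirements are as follows.
\begin{description}
\item{(P1)} $N^p$ is a small tree of types, $E^p_t\subseteq S'_t$, and
$\bigcup_tE^p_t$ is small. Each $A^p_t$ is a small subset of $\lambda$, each
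$g^p_t$ is a function, and both are empty outside a small set of $t$.
\item{(P2)} For each $\delta$, the set $\{t:\,\delta\in E^p_t\}$ is the union
of a small family of sets of the form $I(u,\delta)$ with $u<\lambda^+$.
\item{(P3)} Let $E=E^p_t$, $A=A^p_t$ and $g=g^p_t$, with $A$ or $g$ non-empty.
Then $p\rest t$ is in $P_t$, forces that $A$ is closed in $\dot M_t$ and
decides its diagram. Moreover,
\begin{description}
\item{(a)} $\Dom(g)$ is a chain of $t$-points of $N^p$,
$A\subseteq\Rang(g)\subseteq A^\ast$, and $g$ sends each finite chain to a
tuple realizing its type in $\dot M_t^\ast$ (see Fact \ref{ultra}(2)). We write
$f=f^p_t$ for $g^{-1}\rest A$.
\item{(b)} For each $x\in A$ there is $\gamma$ such that
$x<\gamma\le\ell(f(x))$ and $p$ guards $(t,\gamma)$.
\item{(c)} If $x\in A\cap E$ then $c(f(x))=x$. If $x\in A\setminus E$ then
$c(f(x))=\ell(f(x))+1$.
\item{(d)} If $\delta\in E$ and $\delta\le\ell(y)$ for some $y\in\Dom(g)$, then
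$\delta\in A$.
\end{description}
\end{description}
We let $p'\le p$ if $N^{p'}$ extends $N^p$ and the other components of $p'$
include those of $p$. Ignoring empty coordinates, we have $P_t\subseteq P_r$
for $t\le r$, and $P=P_{\lambda^+}$ is the union of the earlier $P_r$.

\noindent (3) A condition $p$ is {\em tight} if every $\Dom(g^p_t)$ is downward
closed in $N^p$.

\noindent (4) For $p\in P_r$, $r<\lambda^+$ and $\beta<\lambda$, we obtain
$p|(r,\beta)$ as follows. Discard the coordinates outside $I(r,\beta)$, the
marks $\ge\beta$ and the points of level $\ge\beta$. Restrict each remaining
$g_t$ accordingly, and replace $A_t$ by $\{x\in A_t:\,\ell(f_t(x))<\beta\}$.
The result need not be a condition. We let
$P_r[\beta]=\{p\in P_r:\,p|(r,\beta)=p\}$.
\end{Definition}

The functions $f_t$ approximate the embedding of $\dot M_t$. The rest of $g_t$
records the interpretation of the foreign points.

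\begin{Observation}\label{marks}
In the notation of (P3), let $\delta\in E$ and $y\in\Dom(g)$. \underline{Then}
$\ell(y)<\delta$ iff $g(y)<\delta$. If $\ell(y)\ge\delta$, then $\delta\in A$
and $f(\delta)\beleq y$, so $\ell(y)>\delta$ and $c(y)\ge\delta$. In particular
$A$ contains every mark which is $\le$ one of its elements.
\end{Observation}

\begin{Proof}
Suppose $\delta\in A$. If $g(y)<\delta$, then $y\bel f(\delta)$ and
$\ell(y)<c(f(\delta))=\delta$. Otherwise $f(\delta)\beleq y$, and
$\ell(f(\delta))>\delta$ by (b). If $\delta\notin A$, then by (d) all points of
$\Dom(g)$ have level $<\delta$. By (b) we get $A\subseteq\delta$, so all values
of $g$ are $<\delta$. $\eop_{\ref{marks}}$
\end{Proof}

\begin{Claim}\label{basic}
\begin{description}
\item{(1)} If $p\in P_r$, $t\le r$ and $p'\le p\rest t$ in $P_t$, then $p'$
together with the coordinates $\ge t$ of $p$ is a condition. So $P_t$ is a
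complete suborder of $P_r$.
\item{(2)} The union of a decreasing sequence of conditions is a condition,
provided that it satisfies (P1) and (P2). In particular $P_r$ is
$(<\mu)$-closed.
\item{(3)} $P$ has size $\lambda^+$ and satisfies the $\lambda^+$-cc.
\item{(4)} If $\MM$ is a $t$-model of height $\gamma$, then
$P_t\cap\MM=P_t[\gamma]=\bigcup_{\beta<\gamma}P_t[\beta]$.
\item{(5)} If $\gamma\in S_t$, every $p\in P_t[\gamma]$ has an extension in
$P_t[\gamma+1]$ which guards $(t,\gamma)$.
\item{(6)} Every condition has a tight extension which differs from it only in
the functions $g_t$.
\end{description}
\end{Claim}

\begin{ProofC}
(1) and (2). Clause (P3) is checked by induction on $t$. It survives any
strengthening of $p\rest t$, and it passes to increasing unions. The
restrictions $p\rest t$ satisfy (P2) by Claim \ref{index}(2).

(3) A condition has at most $\mu$ non-empty coordinates. There are $\lambda$
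possibilities for $N^p$ and at most $\lambda$ for each coordinate, and
$\lambda^\mu=\lambda$. So by the $\Delta$-system lemma, among $\lambda^+$
conditions there are two which have the same tree and agree on their common
non-empty coordinates. Their union is a condition.

(4) A condition in $\MM$ is in $P_t[\gamma]$, because $\MM\cap t=I(t,\gamma)$.
Conversely, $\MM$ contains all points of level $<\gamma$, all $\LL$-types, and
all elements of $A^\ast$ for small $A\subseteq\gamma$. By Claim \ref{index}(4)
it also contains the sets which witness (P2) for a given $p\in P_t[\gamma]$. As
$\MM$ is closed under small sequences, $p\in\MM$. Every member of $P_t$ is in
$P_t[\beta]$ for some $\beta<\lambda$, so elementarity gives the last equality.

(5) Let $\MM$ be a $t$-model of height $\gamma$. For $s\in I(t,\gamma)$ it is
also an $s$-model, and it contains the unbounded set $S_s$. So
$\gamma\in S'_s$, and we may add $\gamma$ to all these $E_s$. As all levels are
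$<\gamma$, (P3) is not affected.

(6) Consider $A=A_t$ and $g=g_t\ne\emptyset$, and let $B$ be the downward
closure of $\Dom(g)$. It is a small chain of $t$-points. Work in an extension
by $P_t$ below $p\rest t$, and let $H=\dcl(A)$. Since $H^\ast$ is
$\mu$-saturated, $g$ extends to a type preserving map from $B$ to $H^\ast$.
Each new value is below an old one, and $A^\ast$ is an initial segment of
$H^\ast$, so the values are in $A^\ast$. The map is small, hence in the ground
model, and the fact that it preserves types depends only on the diagram of $A$.
Do this for every $t$. $\eop_{\ref{basic}}$
\end{ProofC}

\section{The theorem}

\begin{Theorem}\label{main}
Assume that
\begin{description}
\item{(1)} $GCH$ holds and $\mu$ is regular and uncountable,
\item{(2)} there is a neat simplified $(\mu^+,1)$-morass.
\end{description}
\underline{Then} there is a $(<\mu)$-closed forcing which preserves all
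cofinalities, preserves $GCH$ at every cardinal other than $\mu$, and forces
that $2^\mu=\m{}u^{++}$ and that every theory of size $<\mu$ has a universal
model of size $\mu^+$.
\end{Theorem}

The forcing is $P$. The following property is what we need in order to see that
it preserves $\lambda$.

\begin{Definition}
An ordinal $r<\lambda^+$ is {\em good} if every tight $q\in P_r$ satisfies:
\begin{description}
\item{(R1)} $q|(r,\beta)\in P_r$ for all $\beta<\lambda$,
\item{(R2)} if $q$ guards $(r,\delta)$, then every $p\in P_r[\delta]$ with
$p\le q|(r,\delta)$ is compatible with $q$.
\end{description}
\end{Definition}

We shall show by induction that all $r$ are good. The next two statements are
the form in which the induction hypothesis is used.

\begin{Claim}\label{good}
Suppose that $t$ is good.
\begin{description}
\item{(1)} Let $q\in P_t$ be tight and guard $(t,\gamma)$, and let
$X\subseteq\gamma$ be small. If $q$ forces that $X$ is closed in $\dot M_t$ and
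decides its diagram, then so does $q|(t,\gamma)$.
\item{(2)} Let $p\in P_t$ and $\xi<\delta$, where either $\delta=\lambda$, or
$\delta\in S'_t$ and $p$ guards $(t,\delta)$. Then some $p'\le p$ guards
$(t,\gamma)$ for some $\gamma\in(\xi,\delta)$. If $\delta<\beta\in S_t$ and
$p\in P_t[\beta]$, we can have $p'\in P_t[\beta]$.
\end{description}
\end{Claim}

\begin{ProofC}
(1) Otherwise some $p\le q|(t,\gamma)$ forces the negation of one of these
statements. By elementarity there is such a $p$ in a $t$-model of height
$\gamma$, hence in $P_t[\gamma]$. This contradicts (R2).

(2) For $\delta=\lambda$ use Claim \ref{basic}(5). Otherwise we may assume that
$p$ is tight. By Claim \ref{basic}(4) and $\delta\in S'_t$, there is
$\gamma\in S_t\cap(\xi,\delta)$ with $p|(t,\delta)\in P_t[\gamma]$. Extend
$p|(t,\delta)$ as in Claim \ref{basic}(5). The result lies in $P_t[\delta]$, so
it is compatible with $p$. Under the last assumption both conditions belong to
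a $t$-model of height $\beta$, and so they have a common extension there.
$\eop_{\ref{good}}$
\end{ProofC}

\begin{CLemma}\label{constr}
Suppose that $t$ is good and $p\in P_{t+1}$. Write $E,A,g,f$ for
$E^p_t,A^p_t,g^p_t,f^p_t$. Let $Y\supseteq A$ be a small subset of $\lambda$
which contains every member of $E$ that is $\le$ some element of $Y$. Suppose
that $p\rest t$ forces that $Y$ is closed and decides its diagram.

\underline{Then} there is $p'\le p$ in $P_{t+1}$ with $E^{p'}_t=E$ and
$A^{p'}_t=Y$, such that $f^{p'}_t(a)\notin N^p$ for $a\in Y\setminus A$.

Suppose in addition that $\beta\in S_t$, $p\rest t\in P_t[\beta]$ and
$E\subseteq\beta$, and that each element of $Y$ is either $\le$ an element of
$A$ or $<$ an element of $E$. \underline{Then} we can also have
$p'\rest t\in P_t[\beta]$, and each point of $\Dom(g^{p'}_t)$ either is
$\beleq$ a point of $\Dom(g)$ or has level smaller than an element of $E$.
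\end{CLemma}

\begin{ProofL}
For $a\in Y\setminus A$ let $\delta(a)$ be the least member of
$E\cup\{\lambda\}$ which is $>a$, and let $x_a=\min(A\setminus a)$ if this
exists. Call $a$ {\em inner} if $x_a$ exists and $x_a<\delta(a)$. By
Observation \ref{marks}, if $x_a$ exists then $a\notin E$, and either $a$ is
inner and $x_a\notin E$, or $x_a=\delta(a)\in E$.

Let $\Delta=\{\delta(a):\,a\mbox{ is not inner}\}$. By (P2), $p$ guards
$(t,\delta)$ for every $\delta\in E$. Applying Claim \ref{good}(2) a small
number of times, we strengthen $p\rest t$ so that for each $\delta\in\Delta$ it
guards some $(t,\gamma_\delta)$ with
$\sup(Y\cap\delta)<\gamma_\delta<\delta$. Next we extend $g$ as in Claim
\ref{basic}(6), so that $B=\Dom(g)$ is downward closed in the present tree
$N$. Then for $\delta\in\Delta$ we choose
$\beta_\delta\in[\gamma_\delta,\delta)$ above all the levels $<\delta$ which
occur in $N$.

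For $a\in Y\setminus A$ choose distinct $t$-points $y_a\notin N$ with
\[
\ell(y_a)=\begin{cases}\ell(f(x_a))&\text{if $a$ is inner},\\
\beta_{\delta(a)}&\text{otherwise},\end{cases}
\qquad
c(y_a)=\begin{cases}a&\text{if $a\in E$},\\
\ell(y_a)+1&\text{otherwise}.\end{cases}
\]
So $a<\ell(y_a)<\delta(a)$. Let $B'=B\cup\{y_a:\,a\in Y\setminus A\}$, and
extend $g$ to $g'$ by $g'(y_a)=a$. Give $B'$ the order and the types which $g'$
pulls back from $Y^\ast$. For $\delta\in E\cup\{\lambda\}$ and $y\in B'$ we
have
\begin{equation}\label{low}
g'(y)<\delta\implies\ell(y)<\delta.
\end{equation}
To see that $B'$ is a tree of types, suppose that $g'(y)<g'(y')$. We have to
show that $\ell(y)<c(y')$, and this is known when $y,y'\in B$.

\underline{Case 1}. $y=y_a$ and $y'\in B$. By Fact \ref{ultra}(3), $x_a$ exists
and $f(x_a)\beleq y'$. The cap of $f(x_a)$ is $\ell(y_a)+1$ if $a$ is inner,
and $\delta(a)$ otherwise. So $\ell(y_a)<c(f(x_a))\le c(y')$.

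\underline{Case 2}. $y'=y_a$ with $a$ inner. As $g'(y)<x_a$, what we have shown
so far gives $\ell(y)<c(f(x_a))=c(y_a)$.

\underline{Case 3}. $y'=y_a$ with $a\in E$. Apply (\ref{low}) to $\delta=a$.

\underline{Case 4}. $y'=y_a$ with $a$ neither inner nor in $E$. By (\ref{low})
we have $\ell(y)<\delta(a)$, and hence $\ell(y)\le\beta_{\delta(a)}<c(y_a)$.

Now apply Claim \ref{glue}(2) with $N_0=B'$ and $N_1=N$. Let $p'$ have the
resulting tree, the present coordinates below $t$, and $(E,Y,g')$ at $t$.
Clauses (a) and (c) of (P3) hold by the construction. For
$a\in Y\setminus A$, clause (b) is witnessed by $\gamma_{\delta(a)}$, or by the
witness for $x_a$ if $a$ is inner. A mark which is $\le\ell(y_a)$ is $\le a$,
hence in $Y$, and this gives (d).

Under the additional assumptions we have $\Delta\subseteq E$. So all the
applications of Claim \ref{good}(2) can be made within $P_t[\beta]$, and all
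the points $y_a$ have level $<\beta$. Finally, $y_a\bel f(x_a)$ if $a$ is
inner, and $\ell(y_a)<\delta(a)\in E$ otherwise. $\eop_{\ref{constr}}$
\end{ProofL}

\begin{PLemma}\label{pres}
Every $r<\lambda^+$ is good.
\end{PLemma}

\begin{ProofL}
Assume that all $t<r$ are good, and let $q\in P_r$ be tight. Write
$q_\beta=q|(r,\beta)$ and
\[
A_t(\beta)=\{x\in A^q_t:\,\ell(f^q_t(x))<\beta\},
\]
which is an initial segment of $A^q_t$. For $x\in A^q_t$ let $\gamma_t(x)$ be
the least $\gamma>x$ such that $q$ guards $(t,\gamma)$. So $\gamma_t$ is
non-decreasing and $\gamma_t(x)\le\ell(f^q_t(x))$. If $t\in I(r,\beta)$, then
$q_\beta\rest t=(q\rest t)|(t,\beta)$ is a condition, and Claim \ref{good}(1)
gives:
\begin{description}
\item{$(\dagger)$} if $\gamma_t(x)\le\beta$, then $q_\beta\rest t$ forces that
$A^q_t\cap(x+1)$ is closed and decides its diagram.
\end{description}

We first check (R1). Clause (P1) is clear. Clause (P2) holds because for
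$\varepsilon<\beta$ the set $I(u,\varepsilon)\cap I(r,\beta)$ is an initial
segment of $I(u,\varepsilon)$, by Claim \ref{index}(1) and (2). Let
$t\in I(r,\beta)$. By $(\dagger)$, $q_\beta\rest t$ forces that $A_t(\beta)$ is
closed and decides its diagram. If $y\in\Dom(g^q_t)$ has level $<\beta$, then
$g^q_t(y)$ is below all elements of $A^q_t\setminus A_t(\beta)$, so it lies in
$A_t(\beta)^\ast$. This gives (a). Clauses (b) and (c) are inherited, and (d)
follows from Observation \ref{marks}.

For (R2), let $q$ guard $(r,\delta)$ and let $p\le q_\delta$ be in
$P_r[\delta]$. We shall add the rest of $q$ to $p$ one level at a time. The
type of a point over the earlier points must be decided before that point is
added, and the following notation keeps track of this. For $v\in P_r$ let
\begin{align*}
\eta_t(\beta)&=\sup\bigl(\{x+1:\,x\in A_t(\beta)\}\cup
(E^q_t\cap(\beta+1))\bigr),\\
Z_t(v,\beta)&=A^v_t\cup\{x\in A^q_t:\,\gamma_t(x)<\beta\}.
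\end{align*}
Note that $\eta_t(\beta)\le\beta$ and, by Observation \ref{marks},
$A^q_t\cap\eta_t(\beta)=A_t(\beta)$. Let $Y_t(v,\beta)$ be the $P_t$-name for
the closure, under $\cl$ of $\dot M_t$, of
\[
Z_t(v,\beta)\cup\{\varepsilon\in E^v_t:\,\varepsilon\le x\mbox{ for some }
x\in Z_t(v,\beta)\}.
\]
We construct a decreasing sequence
$\langle v_\beta:\,\delta\le\beta<\lambda\rangle$ with $v_\delta=p$, such that
$v=v_\beta$ satisfies the following for all $t\in I(r,\beta)$.
\begin{description}
\item{(A)} $v\in P_r[\beta]$ and $v\le q_\beta$.
\item{(B)} Each member of $E^v_t\setminus E^q_t$ is smaller than some member of
$E^q_t\cap(\beta+1)$. Each point of $\Dom(g^v_t)$ either has level smaller than
some member of $E^q_t\cap(\beta+1)$, or is $\beleq$ some point of $\Dom(g^q_t)$
of level $<\beta$.
\item{(C)} $v\rest t$ decides $Y_t(v,\beta)$ and its diagram, and
$A^v_t=Y_t(v,\beta)\cap\eta_t(\beta)$.
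\end{description}
This suffices, because $q_\beta=q$ for large $\beta$. There are two situations
in which (A) implies (B) and (C) for a given $t$.
\begin{description}
\item{$(\alpha)$} $\beta\in E^q_t$. Here (B) is trivial and
$\eta_t(\beta)=\beta$. We have $A^q_t\cap\beta\subseteq A^v_t$, so both
$Y_t(v,\beta)$ and $Y_t(v,\beta+1)$ are forced to be $A^v_t$.
\item{$(\alpha')$} $v$ and $q_\beta$ have the same $t$-th coordinate. Again (B)
is trivial. The set $Z_t(v,\beta)$ is an initial segment of $A^q_t$, so by
$(\dagger)$ and Observation \ref{marks} it is forced to equal $Y_t(v,\beta)$,
and its diagram is decided.
\end{description}
By $(\alpha)$, the condition $v_\delta=p$ is as required.

Let $\Gamma$ be the small set consisting of the levels of the points of $N^q$
and the ordinals $\gamma_t(x)$. For $\beta\notin\Gamma$ the construction below
gives just $v_{\beta+1}=v_\beta\cup q_{\beta+1}$. At a limit $\beta$ we take
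the union of the earlier conditions. It equals the union of $q_\beta$ and a
small number of earlier conditions, so it satisfies (P1) and (P2), and Claim
\ref{basic}(2) applies. Properties (A) and (B) are clear. If
$\beta\notin E^q_t$, then each of $Y_t(v_\beta,\beta)$, $\eta_t(\beta)$ and
$A^{v_\beta}_t$ is the increasing union of its earlier values, which gives (C).
Otherwise use $(\alpha)$.

Given $v=v_\beta$, we find $v_{\beta+1}$ in three steps.

\medskip
\underline{Step 1}. We find $w\le v$ satisfying (A), (B) and, for all
$t\in I(r,\beta)$,
\begin{description}
\item{(C$'$)} $w\rest t$ decides $Y_t(w,\beta+1)$ and its diagram, and
$A^w_t=Y_t(w,\beta+1)\cap\eta_t(\beta)$.
\end{description}
For $v$ itself, (C$'$) is the same as (C) unless $\beta=\gamma_t(x)$ for some
$x$. In that case $q$ guards $(t,\beta)$, and $\beta\notin E^q_t$ by
Observation \ref{marks}. There is at most one such $t\in I(r,\beta)$, since
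every smaller $s\in I(r,\beta)$ lies in $I(t,\beta)$ and so has
$\beta\in E^q_s$. If there is none, let $w=v$.

Otherwise fix this $t$. We have $\beta\in S_t$ and $v\rest t\in P_t[\beta]$.
Working in a $t$-model of height $\beta$, strengthen $v\rest t$ within
$P_t[\beta]$ so as to decide $Y=Y_t(v,\beta+1)$ and its diagram. The set
$Y\cap\eta_t(\beta)$ satisfies all the assumptions of the Construction Lemma,
including the additional ones, because $A_t(\beta)\subseteq A^v_t$ and
$E^q_t\cap(\beta+1)\subseteq E^v_t$. Apply that Lemma, and restore the
coordinates of $v$ above $t$, to obtain $w\in P_r[\beta]$ with
$A^w_t=Y\cap\eta_t(\beta)$.

At $t$, the last clause of the Construction Lemma preserves (B). We have added
to $A_t$ only elements of $Y$, so $Y_t(w,\beta+1)$ is still $Y$ and (C$'$)
holds. The coordinates below $t$ are covered by $(\alpha)$, and those above $t$
are unchanged.

\medskip
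\underline{Step 2}. We extend the coordinates $t\in I(r,\beta)$. Let $K_t$ be
the set of points of level $\beta$ in $\Dom(g^q_t)$. By Claim \ref{index}(2),
the sets $K_t$ for $t\in I(r,\beta)$ are pairwise disjoint. Let
\[
A'_t=Y_t(w,\beta+1)\cap\eta_t(\beta+1).
\]
Marks are limit ordinals, so if $K_t=\emptyset$ then
$\eta_t(\beta+1)=\eta_t(\beta)$ and $A'_t=A^w_t$. In this case let
$g'_t=g^w_t$.

Suppose that $K_t\neq\emptyset$. By Observation \ref{marks} we have
$\beta\notin E^q_t$ and $E^q_t\cap\beta\subseteq A_t(\beta+1)$. Also
$A_t(\beta+1)\subseteq Z_t(w,\beta+1)$. Together with (B), this shows that
\begin{equation}\label{allmarks}
A_t(\beta+1)\cup E^w_t\subseteq A'_t.
\end{equation}
Let $a\in A'_t\setminus A^w_t$, so $\eta_t(\beta)\le a<\eta_t(\beta+1)$. Then
$x_a=\min(A^q_t\setminus a)$ exists and $f^q_t(x_a)\in K_t$. Suppose that
$a\neq x_a$. Then $x_a\notin E^q_t$, because the members of $E^q_t\cap\beta$
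are $\le\eta_t(\beta)$. Hence $c(f^q_t(x_a))=\beta+1$. Also $a\notin E^w_t$,
because each member of $E^w_t$ is in $A^q_t$ or is $<\eta_t(\beta)$. For each
such $a$ choose a new $t$-point $y_a\notin N^q$, of level $\beta$ and with cap
$\beta+1$. Let
\[
g'_t=g^w_t\cup(g^q_t\rest K_t)\cup
\{(y_a,a):\,a\in A'_t\setminus(A^w_t\cup A^q_t)\}.
\]
We have $A'_t\subseteq\Rang(g'_t)\subseteq(A'_t)^\ast$. We claim that if
$y\in\Dom(g^w_t)$ and $y'\in\Dom(g'_t)$ has level $\beta$, then
\begin{equation}\label{ontop}
g'_t(y)<g'_t(y')\quad\mbox{and}\quad\ell(y)<c(y').
\end{equation}
If $y'=y_a$, this holds because $g'_t(y)<\eta_t(\beta)\le a$ and
$c(y_a)=\beta+1$. If $y'\in K_t$, we use (B). One possibility is that
$\ell(y)<\varepsilon$ for some $\varepsilon\in E^q_t\cap\beta$. Then
Observation \ref{marks}, applied to $w$ and to $q$, gives
$g'_t(y)<\varepsilon\le g'_t(y')$ and $\varepsilon\le c(y')$. The other is that
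$y\beleq y''$ for some $y''\in\Dom(g^q_t)$ of level $<\beta$. Then
$y''\bel y'$ in $N^q$, and (\ref{ontop}) follows.

So $g'_t$ is one-to-one. Give $B_t=\Dom(g'_t)$ the order and the types which
$g'_t$ pulls back from $(A'_t)^\ast$; these are decided by $w\rest t$. To see
that $B_t$ is a tree of types, it remains to check that $c(y')=\beta+1$
whenever $y\bel y'$ both have level $\beta$. This is clear if both are in
$K_t$, or if $y'\notin K_t$. In the remaining case $y=y_a$ and $y'\in K_t$, so
$f^q_t(x_a)\beleq y'$ by Fact \ref{ultra}(3), and $c(y')\ge\beta+1$.

\medskip
\underline{Step 3}. We extend the tree. By (\ref{ontop}), $\Dom(g^w_t)$ is an
initial segment of $B_t$, and the sets $B_t\setminus N^w$ are pairwise
disjoint. So we can add the chains $B_t$ to $N^w$ one after another, using
Claim \ref{glue}(2) with $N_1=B_t$ and taking unions at limits. Call the
resulting small tree $N'$.

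The intersection of $N'$ with $N^{q_{\beta+1}}$ is
$W=N^{q_\beta}\cup\bigcup_{t\in I(r,\beta)}K_t$. As $q$ is tight, a chain of
$N^q$ whose last point is in $K_t$ lies within $\Dom(g^q_t)$, and $g'_t$ agrees
with $g^q_t$ on it. Hence $W$ is downward closed in $N^{q_{\beta+1}}$, and $N'$
extends $N^{q_{\beta+1}}\rest W$. Let the tree of $v_{\beta+1}$ be a common
extension of $N'$ and $N^{q_{\beta+1}}$ given by Claim \ref{glue}(2).

For $t\in I(r,\beta)$ let the $t$-th coordinate of $v_{\beta+1}$ be
\[
\bigl(E^w_t\cup(E^q_t\cap\{\beta\}),\,A'_t,\,g'_t\bigr),
\]
and for other $t$ let it be that of $q_{\beta+1}$. The marks are those of $w$
together with those of $q_{\beta+1}$, so (P1) and (P2) hold. We check (P3) by
induction on $t$, noting that $v_{\beta+1}\rest t$ extends both $w\rest t$ and
$q_{\beta+1}\rest t$. There is nothing to do for $t\notin I(r,\beta)$. If
$K_t=\emptyset$, we have at most added the mark $\beta$, which is above all
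levels in $\Dom(g'_t)$. If $K_t\ne\emptyset$, then $A'_t$ is an initial segment
of the closed set $Y_t(w,\beta+1)$, whose diagram is decided. Clause (a) was
arranged in Step 2. For (b), a new element $a$ uses the witness
$\gamma_t(x_a)$. For (c), a new element of $A^q_t$ is $\ge\eta_t(\beta)$, so by
(B) it is in $E^w_t$ iff it is in $E^q_t$; the other new elements are not
marks. Clause (d) follows from (\ref{allmarks}).

So $v_{\beta+1}$ satisfies (A). For $t\in I(r,\beta)$, property (B) persists
because $y_a\bel f^q_t(x_a)$, and (C) holds by (C$'$) and the choice of $A'_t$.
For $t\in I(r,\beta+1)\setminus I(r,\beta)$ use $(\alpha')$.
$\eop_{\ref{pres}}$
\end{ProofL}

\noindent{\em Proof of Theorem \ref{main}, concluded.}
By Claim \ref{basic}, $P$ is $(<\mu)$-closed and $\lambda^+$-cc, and every
subset of $\lambda$ in the extension has a $P_t$-name for some $t<\lambda^+$.

To see that $\lambda$ remains regular, let $p\in P_t$ force that $\dot F$ is a
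function from $\mu$ to $\lambda$. Take a $t$-model $\MM$ containing $p$ and
$\dot F$, and let $\delta$ be its height. By Claim \ref{basic}(4) and (5), some
$p'\le p$ guards $(t,\delta)$. Let $q\le p'$ be tight and let $i<\mu$. Some
extension of $q|(t,\delta)$ in $\MM$ decides $\dot F(i)$, with a value
$<\delta$, and by the Preservation Lemma it is compatible with $q$. So $p'$
forces $\Rang(\dot F)\subseteq\delta$. Hence all cofinalities are preserved.

There are $\lambda^+$ nice names for subsets of $\lambda$. So the usual
bookkeeping ensures that in the extension $V[G]$ every standard structure is
$M_t=\dot M_t[G]$ for some $t$. We continue in $V[G]$, where still
$\mu^{<\mu}=\mu$. Let
\[
N=\bigcup_{p\in G}N^p,\qquad f_t=\bigcup_{p\in G}f^p_t.
\]
Given $p$, $t$ and $a<\lambda$, we can strengthen $p\rest t$ to decide
$Y=\cl(A^p_t\cup E^p_t\cup\{a\})$ and its diagram, and then apply the
Construction Lemma. So $\Dom(f_t)=\lambda$.

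Given $p$ and $s<t$, pick $a\in\mu\setminus A^p_t$, and put $a$ first into
$A_s$ and then into $A_t$. The second step uses a new point, so it forces
$f_s(a)\ne f_t(a)$. Thus the $f_t\rest\mu$ are $\lambda^+$ distinct functions
from $\mu$ into a set of size $\lambda$, and
$2^\mu=\lambda^\mu\ge\lambda^+$. Counting names gives
$2^\mu=2^\lambda=\lambda^+$ and $GCH$ above $\lambda$. Below $\mu$, $GCH$ holds
by the closure.

The set $N$ is a tree of types of size $\lambda$, so by Claim \ref{glue}(1) it
has a realization $\rho$. For each complete $\LL$-theory occurring in $N$,
take an elementary submodel of its monster model which has size $\lambda$ and
contains the images of all points with that theory. We obtain a family
${\cal N}$ of at most $\lambda$ structures. By (P3)(a), $\rho\circ f_t$ is an
elementary embedding of $M_t$ into a member of ${\cal N}$. So every standard
structure embeds into a member of ${\cal N}$.

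Finally let $T$ be a theory of size $<\mu$, and list its formulas as
$\langle\varphi_a(x_1,\ldots,x_{n(a)}):\,a<\kappa\rangle$ with $\kappa<\mu$.
Given $K\in{\cal N}$ and $e:\kappa\to K$, try to define a structure $K[e]$ in
the language of $T$, on the universe of $K$, by interpreting each basic
relation and the graph of each basic function, say given by $\varphi_a$, as
$R_{n(a)}(e(a),\bar x)$. There are at most $\lambda^\kappa=\lambda$ pairs
$(K,e)$. Since $T$ is complete, all the $K[e]$ which are well defined models of
$T$ embed into a single model $U$ of $T$ of size $\lambda$.

Let $M$ be a model of $T$ with universe $\lambda$. Define a standard structure
$M'$ by letting $R_n(a,\bar x)$ hold iff $a<\kappa$, $n=n(a)$ and
$M\models\varphi_a(\bar x)$. Take an embedding $j$ of $M'$ into some
$K\in{\cal N}$. The structure $M$ is defined in $M'$ from the parameters
$a<\kappa$ in the same way as $K[j\rest\kappa]$ is defined in $K$ from their
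images. So $j$ is an elementary embedding of $M$ into $K[j\rest\kappa]$, and
$M$ embeds into $U$. $\eop_{\ref{main}}$

\begin{Corollary}\label{all}
If $ZFC$ is consistent, then so is the statement that $2^{\aleph_0}=\aleph_1$,
$2^{\aleph_1}=\aleph_3$, and every countable theory has a universal model in
every uncountable cardinal.
\end{Corollary}

\begin{Proof}
Apply Theorem \ref{main} over $L$ with $\mu=\aleph_1$. In the extension every
uncountable $\nu\ne\aleph_2$ satisfies $2^{<\nu}=\nu$, so the special models of
\cite{ChKe} are universal in $\nu$. $\eop_{\ref{all}}$
\end{Proof}

\begin{Corollary}\label{classes}
In the model of Theorem \ref{main}, let $T$ be a possibly incomplete theory of
size $<\mu$ which has infinite models and has the joint embedding property for
ordinary embeddings. \underline{Then} $T$ has a model of size $\mu^+$ which is
universal for ordinary embeddings. This applies to linear orders, partial
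orders, Boolean algebras, groups and ordered fields.
\end{Corollary}

\begin{Proof}
There are at most $\mu$ completions of $T$. By compactness, the universal
models of those which have infinite models embed into one model of $T$ of size
$\mu^+$. $\eop_{\ref{classes}}$
\end{Proof}

\begin{Remark}\label{sharp}
None of the three restrictions in Theorem \ref{main} can be dropped. The theory
of $\mu$ independent unary predicates has $2^\mu$ types over the empty set, so
we cannot allow $\card{T}=\mu$. By Theorem 1.6 of \cite{KjSh409} we cannot
allow $\mu=\aleph_0$, even for countable $\aleph_0$-categorical theories. By
Theorem 3.10 there, $\mu^+$ cannot be replaced by a regular cardinal strictly
between $\mu^+$ and $2^\mu$.

The theorem does not conflict with the non-existence results which assume club
guessing. Rather, the guessing sequences on the points of cofinality $\mu$
which are used in Conclusion 3.5 of \cite{Sh457} do not exist in our model.
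Since $\mu^+$-cc forcing preserves such sequences, it cannot give the theorem
over a ground model which has one.

The morass limits us to $2^\mu=\mu^{++}$, and we do not know if $2^\mu$ can be
larger in Theorem \ref{main}. Our proof also says nothing about $\mu^+$ when
$\mu$ is singular or $2^{<\mu}=\mu^+$.
\end{Remark}

\end{document}
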